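\documentclass[11pt,reqno,a4paper]{amsart}

\title[The degree one Carleson operator along the paraboloid]{A martingale approach to the degree one Carleson operator along the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\subjclass[2020]{42B20}

\begin{document}

\begin{abstract}
We give a short proof of Becker's $L^p$ bounds for singular integrals along the paraboloid in $\R^{d+1}$, $d\ge 2$, maximally modulated by frequencies in the vertical axis or in a proper horizontal subspace. The proof covers all $1<p<\infty$ and uses one derivative of the kernel. A martingale inequality replaces the time-frequency analysis on the paraboloid. The horizontal case is reduced to Sj\"olin's theorem on $\R^d$, and the vertical case needs no form of Carleson's theorem.
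\end{abstract}

\maketitle

\section{Introduction}

Becker \cite{Bec23} obtained $L^p$ bounds for singular integrals along the paraboloid that are maximally modulated by linear phases. His proof, like the later one of Hsu and Lie \cite{HL26}, rebuilds the time-frequency analysis behind Carleson's theorem for kernels carried by a hypersurface. We show that this can be avoided. The operator splits into an average of classical Carleson operators and a remainder which is controlled by Burkholder's inequality.

Throughout, $K:\R^d\setminus\{0\}\to\mathbb{C}$ is a locally Lipschitz function with
\begin{equation}\label{eq size}
    |K(y)|\le |y|^{-d}\,,\qquad |\nabla K(y)|\le |y|^{-d-1}\quad\text{almost everywhere}\,,
\end{equation}
and
\begin{equation}\label{eq canc}
    \int_{r<|y|<R}K(y)\dd y=0\,,\qquad 0<r<R\,.
\end{equation}
We write $x=(x',x_{d+1})\in\R^d\times\R$. For a subspace $V$ of $\R^{d+1}$ put
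\[
    T_Vf(x)=\sup_{N\in V}\sup_{r<R}\Bigl|\int_{r<|y|<R}f(x'-y,x_{d+1}-|y|^2)e^{iN\cdot(y,|y|^2)}K(y)\dd y\Bigr|\,.
\]

\begin{theorem}\label{thm main}
Let $d\ge2$ and $1<p<\infty$. Let $V$ be either $\{0\}^d\times\R$ or a proper subspace of $\R^d\times\{0\}$. There is a constant $C=C(d,p)$ such that
\[
    \|T_Vf\|_{L^p(\R^{d+1})}\le C\|f\|_{L^p(\R^{d+1})}
\]
for every $K$ satisfying \eqref{eq size} and \eqref{eq canc} and every Schwartz function $f$.
\end{theorem}

This contains \cite[Theorem 1]{Bec23}, where $\frac{d^2+4d+2}{(d+1)^2}<p<2(d+1)$ and the derivatives of $K$ are controlled up to an order $m>d/2$. The kernels considered there satisfy \eqref{eq size} after division by $\sqrt d$.

\subsection{Motivation}
The model for Theorem \ref{thm main} is the theorem of Carleson \cite{Car66} and Hunt \cite{Hun68}, in the higher dimensional form given to it by Sj\"olin \cite{Sjo71}.

\begin{theorem}[Sj\"olin; Zorin-Kranich]\label{thm flat}
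Let $1<p<\infty$ and let $K$ satisfy \eqref{eq size} and \eqref{eq canc}. Then
\[
    \cC^\flat g(x')=\sup_{N\in\R^d}\sup_{r<R}\Bigl|\int_{r<|y|<R}g(x'-y)e^{iN\cdot y}K(y)\dd y\Bigr|
\]
defines a bounded operator on $L^p(\R^d)$, with a bound depending only on $d$ and $p$.
\end{theorem}

For kernels of this regularity, Theorem \ref{thm flat} is the case of linear phases and convolution kernels of the main theorem of \cite{ZK21}. That theorem assumes uniform $L^2$ bounds for the unmodulated truncated operators, which are a classical consequence of \eqref{eq size} and \eqref{eq canc}, see \cite[Chapter II]{Ste70}.

If $V$ is horizontal, then Theorem \ref{thm main} implies Theorem \ref{thm flat} with $N$ restricted to $V$: apply it to $g(x')h(x_{d+1}/\lambda)$ and let $\lambda\to\infty$. Every proof of Theorem \ref{thm main} must therefore quote or reprove this flat estimate. We quote it, once. Our aim is to show that the passage from $\R^d$ to the paraboloid requires no further time-frequency analysis.

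\subsection{Previous results}
Maximal modulations of singular integrals along the paraboloid were introduced by Pierce and Yung \cite{PY19}, for classes of polynomial phases that create no modulation symmetry. For linear phases, Roos \cite{Roo19} and Becker \cite{Bec24} treated anisotropic kernels that are not concentrated on a submanifold. Guo, Pierce, Roos and Yung \cite{GPRY17} and Ramos \cite{Ram21} bounded weaker model operators in the plane, in part by using Carleson type theorems as a black box.

The proof in \cite{Bec23} follows Fefferman \cite{Fef73}. It sorts tiles into antichains and forests, bounds trees using the sparse estimates of Oberlin \cite{Obe19}, proves almost orthogonality of separated trees, and reaches $p\ne2$ by localization. Hsu and Lie \cite{HL26} allow all $d\ge1$, all $1<p<\infty$ and every $V$ orthogonal to some nonzero horizontal vector, for kernels with sufficiently many derivatives. They develop a time-frequency framework with tiles of variable resolution, and combine mass and energy selection with the LGC method. Thus the range of $p$ in Theorem \ref{thm main} is already known for smooth kernels. Our contribution is the proof, which uses no result of \cite{Bec23} or \cite{HL26}.

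\subsection{Overview of the proof of Theorem \ref{thm main}}
We single out a subspace $W$ orthogonal to $V$. Since the modulations do not move frequencies in the direction of $W$, Littlewood--Paley theory remains available in that direction. There are three steps.

\subsubsection{The flat part: A random shear}
We first subtract an operator whose multiplier agrees with the original one at frequencies orthogonal to $W$. For vertical $V$ there is nothing to subtract, because of \eqref{eq canc}. For horizontal $V$ we replace the height $|y|^2$ by a L\'evy process with the same scaling. Stationarity of its increments makes the resulting operator an average of sheared copies of the flat one. This is a transference argument in the spirit of Coifman and Weiss \cite{CW77}.

\subsubsection{The remainder: A square function}
The single scale pieces of the remainder are square summable over all scales and over a lattice of modulations at each scale. This observation is due to Becker \cite[Section 5.3]{Bec23}, who applies it to a similar remainder to estimate antichains. We extend it to $L^p$ by the method of Duoandikoetxea and Rubio de Francia \cite{DR86}.

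\subsubsection{Summing the scales: A martingale inequality}
The main point is that this square function controls the whole sum over scales, although $N$ depends on $x$. Run through the scales from large to small. The pieces oscillate faster and faster in the direction of $W$, so they behave like martingale differences. At the same time they depend on $N$ with less and less precision. Once two values of $N$ can no longer be told apart, they receive the same increments forever, and the one with the smaller partial sum may be discarded. Discarding is a predictable operation, so Burkholder's inequality applies to what survives. This is Lemma \ref{lem mart}. The selection rule is the one familiar from dynamic programming, as in Viterbi's algorithm \cite{Vit67}. We make the description exact by averaging over translated dyadic grids, a device found in \cite{Fef73} and \cite{GJ82}.

\medskip
Apart from Theorem \ref{thm flat}, we use only textbook results: the maximal theorem along the paraboloid, van der Corput's lemma, the inequalities of Burkholder, Littlewood--Paley and Fefferman--Stein, interpolation, and the existence of stable processes.

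\subsection{Limitations}
We do not recover the additional cases of \cite{HL26}, such as $d=1$ or $V=\R^{d-1}\times\{0\}\times\R$. In those two cases the projection of the paraboloid to $V$ has finite fibres, and the decay in condition (iii) below is lost. Unlike \cite{Bec23} and \cite{HL26}, our argument does not reprove Carleson's theorem.

\section{Reduction to dyadic truncations}

Rotations in $x'$ preserve the paraboloid and the assumptions on $K$, and $T_V$ increases with $V$. Hence only two cases need to be considered. In each we fix a subspace $W\perp V$ and the exponents $a$, $b$ with which the parabolic dilations act on $V$ and $W$:
\begin{align*}
    &\text{horizontal case:} & V&=\R^{d-1}\times\{0\}^2\,, & W&=\{0\}^d\times\R\,, & (a,b)&=(1,2)\,,\\
    &\text{vertical case:} & V&=\{0\}^d\times\R\,, & W&=\R^d\times\{0\}\,, & (a,b)&=(2,1)\,.
\end{align*}
We put $k=\dim V$, identify $V$ with $\R^k$, and denote by $z_V$ and $z_W$ the orthogonal projections of $z\in\R^{d+1}$. The Fourier transform is $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\dd x$. Implicit constants depend only on $d$ and on the Lebesgue exponents involved.

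Given a finite complex measure $\nu$ and $N\in V$, let $\mathrm{d}\nu^N(z)=e^{iN\cdot z}\dd\nu(z)$. To a sequence $\nu=(\nu_s)_{s\in\Z}$ of such measures we attach the operators
\[
    \cC_\nu f=\sup_{N\in V}\sup_{\underline s\le\overline s}\Bigl|\sum_{s=\underline s}^{\overline s}\nu_s^N*f\Bigr|\,,\qquad \cM_\nu f=\sup_{s\in\Z}\,|\nu_s|*|f|\,.
\]
Let $K_s=K\mathbf{1}_{\{2^{s-1}<|y|\le2^s\}}$ and define $\mu_s$ by
\[
    \int g\dd\mu_s=\int_{\R^d}g(y,|y|^2)K_s(y)\dd y\,.
\]
An annulus $r<|y|<R$ consists of consecutive dyadic annuli and parts of at most two more. Therefore
\begin{equation}\label{eq reduction}
    T_Vf\le\cC_\mu f+2\cM_\mu f\,.
\end{equation}
By \eqref{eq size},
\[
    \cM_\mu f(x)\lesssim\sup_{R>0}R^{-d}\int_{|y|<R}|f(x'-y,x_{d+1}-|y|^2)|\dd y\,.
\]
The right hand side is the maximal average along the paraboloid, which is bounded on $L^p$ for $1<p<\infty$, see \cite{SW78} and \cite[Chapter XI]{Ste93}. It remains to estimate $\cC_\mu$.

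\section{Outline of the proof}

Let $(B_t)_{t\in\R}$ be a symmetric stable process of index $1/2$, obtained by joining two independent one-sided processes at $B_0=0$, see \cite{Sat99}. We need only that it is real valued, jointly measurable in $t$ and the random parameter, and satisfies
\begin{equation}\label{eq levy}
    \E\, e^{i\eta(B_t-B_{t'})}=e^{-|t-t'||\eta|^{1/2}}\,,\qquad t,t',\eta\in\R\,.
\end{equation}
In the vertical case let $\rho_s=0$. In the horizontal case define $\rho_s$ by
\[
    \int g\dd\rho_s=\E\int_{\R^d}g(y,B_{y_d})K_s(y)\dd y\,.
\]
We call $\rho$ the flat part of $\mu$.

\begin{proposition}\label{prop flat}
The operators $\cC_\rho$ and $\cM_\rho$ are bounded on $L^p$ for $1<p<\infty$.
\end{proposition}

\begin{proposition}\label{prop osc}
The measures $\nu_s=\mu_s-\rho_s$ have the following properties.
\begin{enumerate}
    \item[(i)] $\nu_s$ is supported in $\{z:|z_V|\le2^{as}\}$.
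    \item[(ii)] $\cM_\nu$ is bounded on $L^p$ for all $1<p<\infty$.
    \item[(iii)] For each $\xi\in\R^{d+1}$, the image of $e^{-i\xi\cdot z}\dd\nu_s(z)$ under $z\mapsto z_V$ has a density $\phi_{s,\xi}$ on $V$, and
    \[
        |\phi_{s,\xi}|\lesssim2^{-aks}\min\bigl\{2^{bs}|\xi_W|,\,(2^{bs}|\xi_W|)^{-1}\bigr\}^{1/2}\,.
    \]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop mart}
Let $\nu$ be any sequence of finite complex measures satisfying \textup{(i)--(iii)}, and let $1<p<\infty$. Then $\|\cC_\nu f\|_p\le C\|f\|_p$ for all Schwartz functions $f$, where $C$ depends only on $d$, $p$ and the bounds in \textup{(ii)} and \textup{(iii)}.
\end{proposition}

Since $\cC_\mu f\le\cC_\rho f+\cC_\nu f$, Theorem \ref{thm main} follows from \eqref{eq reduction} and these three propositions. They are proved in Sections \ref{sec flat}, \ref{sec osc} and \ref{sec mart}.

\section{The flat part: Proof of Proposition \ref{prop flat}}\label{sec flat}

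Only the horizontal case needs an argument. For each path of $B$, the shear
\[
    U_Bf(x)=f(x',x_{d+1}+B_{x_d})
\]
is an invertible isometry of $L^p(\R^{d+1})$. By \eqref{eq levy}, for fixed $x$ and $y$ the random variables $B_{y_d}$ and $B_{x_d}-B_{x_d-y_d}$ have the same law. For $N=(N',0)\in V$, Fubini's theorem then gives
\begin{align*}
    \rho_s^N*f(x)&=\E\int f(x'-y,x_{d+1}-B_{x_d}+B_{x_d-y_d})e^{iN'\cdot y}K_s(y)\dd y\\
    &=\E\int (U_Bf)(x'-y,x_{d+1}-B_{x_d})e^{iN'\cdot y}K_s(y)\dd y\,.
\end{align*}
Summing in $s$ and moving the suprema inside the expectation, we find
\[
    \cC_\rho f\le\E\,U_B^{-1}\cC^\flat U_Bf\,,
\]
where $\cC^\flat$ acts in the variable $x'$. The same computation with $|f|$, $|K_s|$ and $N=0$ yields $\cM_\rho f\lesssim\E\,U_B^{-1}MU_Bf$, where $M$ is the Hardy--Littlewood maximal operator in $x'$. Both claims now follow from Minkowski's inequality, Theorem \ref{thm flat} and the boundedness of $M$. \qed

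\section{Oscillatory integrals: Proof of Proposition \ref{prop osc}}\label{sec osc}

Property (i) is clear, and (ii) holds because $\cM_\nu f\le\cM_\mu f+\cM_\rho f$. For (iii) we use van der Corput's lemma \cite[Chapter VIII]{Ste93}: if $\Phi$ is smooth and real with $|\Phi''|\ge\kappa>0$ on an interval $I$, and $A$ is Lipschitz on $I$, then
\begin{equation}\label{eq vdc}
    \Bigl|\int_Ie^{i\Phi}A\Bigr|\lesssim\kappa^{-1/2}\Bigl(\sup_I|A|+\int_I|A'|\Bigr)\,.
\end{equation}

\subsection{The horizontal case}
Here $ak=d-1$. Write $y=(u,t)\in\R^{d-1}\times\R$, $\eta=\xi_{d+1}$ and $\lambda=2^{2s}|\eta|$. By \eqref{eq levy},
\[
    \phi_{s,\xi}(u)=e^{-i\xi_V\cdot u}\int_\R e^{-i\xi_dt}\Bigl(e^{-i\eta(|u|^2+t^2)}-e^{-|t||\eta|^{1/2}}\Bigr)K_s(u,t)\dd t\,.
\]
If $\lambda\le1$, the bracket has modulus at most $\lambda+\lambda^{1/2}$ on the support of $K_s$. Hence $|\phi_{s,\xi}|\lesssim2^{-(d-1)s}\lambda^{1/2}$.

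If $\lambda>1$, we treat the two terms separately. The function $K_s(u,\cdot)$ lives on at most two intervals, on which its supremum and its variation are $\lesssim2^{-ds}$. The first term is thus $\lesssim2^{-ds}|\eta|^{-1/2}$ by \eqref{eq vdc}. So is the second, because $\int e^{-|t||\eta|^{1/2}}\dd t=2|\eta|^{-1/2}$. Since $2^{-ds}|\eta|^{-1/2}=2^{-(d-1)s}\lambda^{-1/2}$, this proves (iii).

\subsection{The vertical case}
Here $ak=2$. In polar coordinates,
\[
    \phi_{s,\xi}(r^2)=\frac{e^{-i\xi_{d+1}r^2}}{2r^2}\int_{S^{d-1}}e^{-ir\xi'\cdot\theta}\,\Omega_r(\theta)\dd\theta\,,\qquad\Omega_r(\theta)=r^dK(r\theta)\,,
\]
for $2^{s-1}<r\le2^s$, and $\phi_{s,\xi}$ vanishes elsewhere. The functions $\Omega_r$ are uniformly bounded and uniformly Lipschitz by \eqref{eq size}. Differentiating \eqref{eq canc} in $R$ shows that they have mean zero. With $\lambda=r|\xi'|$, the integral is therefore $O(\lambda)$, which suffices for $\lambda\le1$.

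For $\lambda>1$ let $\vartheta\in[0,\pi]$ be the angle between $\theta$ and $\xi'$. Since $d\ge2$, the integral equals $\int_0^\pi e^{-i\lambda\cos\vartheta}A(\vartheta)\dd\vartheta$, where $A(\vartheta)$ is $(\sin\vartheta)^{d-2}$ times an integral of $\Omega_r$ over the remaining angles. In particular $|A|+|A'|\lesssim1$. Integration by parts on $[\pi/4,3\pi/4]$ and \eqref{eq vdc} on the two other intervals give the bound $O(\lambda^{-1/2})$. This proves (iii). \qed

\section{Martingales: Proof of Proposition \ref{prop mart}}\label{sec mart}

In this section implicit constants may also depend on the bounds in (ii) and (iii), and on a fixed choice of Littlewood--Paley cutoff.

\subsection{A maximal inequality}
Let $\cN$ be a finite set with partitions $\cP_1,\dots,\cP_{n_0}$, such that every cell of $\cP_n$ is contained in a cell of $\cP_{n+1}$. We denote by $\omega_n(N)$ the cell of $\cP_n$ containing $N$. Let $\cF_0\subset\dots\subset\cF_{n_0}$ be a filtration on a probability space.

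\begin{lemma}\label{lem mart}
Let $1<p<q<\infty$ with $q\ge2$. For $1\le n\le n_0$ and $\omega\in\cP_n$, let $g_{n,\omega}$ be bounded and $\cF_n$-measurable, with $\E(g_{n,\omega}\mid\cF_{n-1})=0$. Suppose that
\[
    \Bigl(\sum_{\omega\in\cP_n}|g_{n,\omega}|^q\Bigr)^{1/q}\le D_n
\]
for some $\cF_{n-1}$-measurable $D_n$. Then $S_n(N)=\sum_{m=1}^ng_{m,\omega_m(N)}$ satisfies
\[
    \Bigl\|\max_n\max_{N\in\cN}|S_n(N)|\Bigr\|_p\le C(p,q)\Bigl\|\Bigl(\sum_nD_n^2\Bigr)^{1/2}\Bigr\|_p\,.
\]
\end{lemma}

\begin{proof}
Taking real and imaginary parts and changing signs, we may assume that the $g_{n,\omega}$ are real and estimate
\[
    S^*=\max_{0\le n\le n_0}\max_{N\in\cN}S_n(N)\,,\qquad\text{where } S_0=0\,.
\]

Fix a total order on $\cN$. The \emph{leader} of a cell $\omega\in\cP_n$ is the first element of $\omega$ at which $S_{n-1}$ attains its maximum over $\omega$. Let $\cL_n$ be the random set of leaders of the cells of $\cP_n$. Each event $\{N\in\cL_n\}$ belongs to $\cF_{n-1}$.

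Because $S_n-S_{n-1}$ is constant on $\omega\in\cP_n$, the leader of $\omega$ is also the first maximizer of $S_n$ over $\omega$. This has two consequences. The maximum of $S_n$ over $\cN$ is attained on $\cL_n$. Moreover $\cL_{n+1}\subset\cL_n$, since any $N\in\cL_{n+1}$ is the first maximizer of $S_n$ over $\omega_{n+1}(N)$, and hence over the subset $\omega_n(N)$.

Now consider the martingales
\[
    X_n(N)=\sum_{m=1}^n\mathbf{1}_{\{N\in\cL_m\}}\,g_{m,\omega_m(N)}\,,\qquad N\in\cN\,.
\]
As the sets $\cL_m$ decrease, $X_n(N)=S_n(N)$ whenever $N\in\cL_n$. As each cell has exactly one leader, each $g_{n,\omega}$ occurs exactly once in $X_n-X_{n-1}$. Thus
\begin{equation}\label{eq X}
    S^*\le X^*:=\max_n\|X_n\|_{\ell^q(\cN)}\,,\qquad\|X_n-X_{n-1}\|_{\ell^q(\cN)}\le D_n\,.
\end{equation}

What remains is a special case of Pisier's inequality \cite{Pis75} for $\ell^q$-valued martingales. We include the standard proof by stopping, which goes back to \cite{BG70}. Let $G=(\sum_nD_n^2)^{1/2}$ and $\lambda>0$. Let $Y$ be the martingale with $Y_0=0$ and differences
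\[
    Y_n-Y_{n-1}=\mathbf{1}_{\{D_1^2+\dots+D_n^2\le\lambda^2\}}(X_n-X_{n-1})\,.
\]
Then $Y=X$ on $\{G\le\lambda\}$. Burkholder's inequality \cite{Bur66} says that every real martingale with $Z_0=0$ obeys
\[
    \E\max_n|Z_n|^q\le C(q)\,\E\Bigl(\sum_n|Z_n-Z_{n-1}|^2\Bigr)^{q/2}\,.
\]
We apply it to each coordinate of $Y$, and then use Minkowski's inequality in $\ell^{q/2}(\cN)$ and \eqref{eq X}:
\begin{align*}
    \E\max_n\|Y_n\|_{\ell^q}^q&\lesssim\E\sum_{N\in\cN}\Bigl(\sum_n|Y_n(N)-Y_{n-1}(N)|^2\Bigr)^{q/2}\\
    &\le\E\Bigl(\sum_n\|Y_n-Y_{n-1}\|_{\ell^q}^2\Bigr)^{q/2}\le\E\min\{G,\lambda\}^q\,.
\end{align*}
By Chebyshev's inequality,
\[
    \mathbb{P}(X^*>\lambda)\lesssim\mathbb{P}(G>\lambda)+\lambda^{-q}\,\E\min\{G,\lambda\}^q\,.
\]
Integrating against $p\lambda^{p-1}\dd\lambda$ and using $p<q$ gives $\E(X^*)^p\lesssim\E\,G^p$.
\end{proof}

\subsection{A square function}
Let $\tilde\chi$ be a smooth function on $W$ supported in $\{1/2\le|\eta|\le2\}$, and let $Q_m$ be the Fourier multiplier operator with symbol $\tilde\chi(2^m\xi_W)$.

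\begin{lemma}\label{lem square}
For every $1<p<\infty$ there are $q\in(\max\{p,2\},\infty)$ and $\varepsilon>0$ with the following property. Let $\nu$ satisfy \textup{(i)--(iii)}. For each $s$ in a finite set of integers, let $\Lambda_s\subset V$ be a finite subset of a translate of $2^{-as}\Z^k$. Then for all $j\in\Z$
\begin{equation}\label{eq square}
    \Bigl\|\Bigl(\sum_s\bigl\|\nu_s^c*Q_{bs+j}f\bigr\|_{\ell^q(c\in\Lambda_s)}^2\Bigr)^{1/2}\Bigr\|_p\lesssim2^{-\varepsilon|j|}\|f\|_p\,.
\end{equation}
\end{lemma}

\begin{proof}
We interpolate between two estimates.

Suppose first that $p=q=2$. For $c\in V$, the Fourier transform of $\nu_s^c$ at $\xi$ is $\int_Ve^{ic\cdot u}\phi_{s,\xi}(u)\dd u$. The functions $e^{ic\cdot u}$, $c\in\Lambda_s$, are orthogonal on the cube $2^{as}[-\pi,\pi]^k$, which contains the support of $\phi_{s,\xi}$ by (i). Bessel's inequality and (iii) give
\[
    \sum_{c\in\Lambda_s}|\widehat{\nu_s^c}(\xi)|^2\lesssim2^{aks}\|\phi_{s,\xi}\|_{L^2(V)}^2\lesssim\min\bigl\{2^{bs}|\xi_W|,\,(2^{bs}|\xi_W|)^{-1}\bigr\}\,.
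\]
On the support of the symbol of $Q_{bs+j}$ this is $\lesssim2^{-|j|}$, and these supports have bounded overlap as $s$ varies. By Plancherel, \eqref{eq square} holds for $p=q=2$ with $\varepsilon=1/2$.

Next let $q=\infty$ and $1<p_0<\infty$. The map $(g_s)\mapsto(|\nu_s|*g_s)$ is bounded on $L^{p_0}(\ell^\infty)$ by (ii). It is bounded on $L^{p_0}(\ell^1)$ by duality, since the maximal operator of the reflected measures is bounded on $L^{p_0'}$. Hence it is bounded on $L^{p_0}(\ell^2)$. We have $|\nu_s^c*g|\le|\nu_s|*|g|$ for every $c$. So the left hand side of \eqref{eq square}, with exponents $p_0$ and $q=\infty$, is
\[
    \lesssim\Bigl\|\Bigl(\sum_s|Q_{bs+j}f|^2\Bigr)^{1/2}\Bigr\|_{p_0}\lesssim\|f\|_{p_0}\,,
\]
by the Littlewood--Paley inequality in the variable $x_W$.

Given $p$, choose $\theta\in(0,1)$ so small that $\frac1p=\frac\theta2+\frac{1-\theta}{p_0}$ for some $p_0\in(1,\infty)$. Apply the Riesz--Thorin theorem for mixed norms \cite{BP61} to the linear map $f\mapsto(\nu_s^c*Q_{bs+j}f)_{s,c}$. This gives \eqref{eq square} with $\varepsilon=\theta/2$ and $q=2/\theta>\max\{p,2\}$.
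\end{proof}

\subsection{Averaging over dyadic grids}
We turn to $\cC_\nu f$, with $f$ a Schwartz function. The functions $\nu_s^N*f(x)$ are continuous in $N$. By monotone convergence it is enough to prove a uniform bound when $N$ ranges over a finite set $\cN\subset V$ and $|s|\le L$. A sum over an interval of scales is then a difference of two sums ending at $L$.

Choose a smooth function $\chi$ on $W$, supported in $\{1/2\le|\eta|\le2\}$, with $\sum_m\chi(2^m\eta)=1$ for $\eta\ne0$. Let $P_m$ have symbol $\chi(2^m\xi_W)$. Since $\hat f$ is integrable, $\nu_s^N*f=\sum_{j\in\Z}P_{bs+j}(\nu_s^N*f)$ at every point. It therefore suffices to show that
\begin{equation}\label{eq goal}
    \Bigl\|\max_{N\in\cN}\max_{|\sigma|\le L}\Bigl|\sum_{s=\sigma}^LP_{bs+j}(\nu_s^N*f)\Bigr|\Bigr\|_p\lesssim2^{-\varepsilon|j|}\|f\|_p\,,\qquad j\in\Z\,.
\end{equation}
We fix $j$, and write the sum in \eqref{eq goal} as an average of sums of the kind in Lemma \ref{lem mart}. On both $V$ and $W$ we use the notation
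\[
    \beta(\zeta)=\prod_l\frac{\sin(\zeta_l/2)}{\zeta_l/2}
\]
for the Fourier transform of the indicator function of the centered unit cube. It is smooth, and positive for $|\zeta|<2\pi$.

\subsubsection{The grid in $V$}
Translate the standard dyadic grid of $V$ by $\tau$, chosen uniformly from $[0,2^{aL})^k$. For $|s|\le L$, let $c_s(N)$ be the center of the cube of side $2^{-as}$ in this grid that contains $N$. Then $c_s(N)-N$ is uniformly distributed on the centered cube of side $2^{-as}$, so
\[
    \E_\tau\,e^{ic_s(N)\cdot z}=\beta(2^{-as}z_V)e^{iN\cdot z}\,.
\]
Put $\mathrm{d}\tilde\nu_s(z)=\beta(2^{-as}z_V)^{-1}\dd\nu_s(z)$. By (i), we have multiplied $\nu_s$ by a bounded function of $z_V$, so $\tilde\nu$ again satisfies (i)--(iii). By construction
\begin{equation}\label{eq avg V}
    \nu_s^N=\E_\tau\,\tilde\nu_s^{\,c_s(N)}\,.
\end{equation}

\subsubsection{The grid in $W$}
Let $J=b(L+1)+j$. Translate the standard dyadic grid of $W$ by $w$, chosen uniformly from $[0,2^J)^{\dim W}$. For $m\le J$, let $E_m$ be the operator that averages in $x_W$ over the cubes of side $2^m$ in this grid, and for $m<J$ let $\Delta_m=E_m-E_{m+1}$.

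As before, the center of the cube containing $x_W$ is uniformly distributed around $x_W$. Hence $\E_wE_m$ is the twofold convolution in $x_W$ with the normalized indicator function of the centered cube of side $2^m$, and has symbol $\beta(2^m\xi_W)^2$. So $\E_w\Delta_m$ has symbol $\psi(2^m\xi_W)$, where
\[
    \psi(\eta)=\beta(\eta)^2-\beta(2\eta)^2=\beta(\eta)^2\Bigl(1-\prod_l\cos^2(\eta_l/2)\Bigr)\,.
\]
This function is positive on the support of $\chi$. We may thus define $Q_m$ using the smooth function $\tilde\chi=\chi/\psi$, and obtain
\begin{equation}\label{eq avg W}
    P_m=\E_w\,\Delta_mQ_m\,.
\end{equation}

\subsection{Completing the argument}
Let $q$ and $\varepsilon$ be as in Lemma \ref{lem square}, and put $h_{s,c}=\tilde\nu_s^c*Q_{bs+j}f$. By \eqref{eq avg V} and \eqref{eq avg W},
\[
    P_{bs+j}(\nu_s^N*f)=\E_\tau\E_w\,\Delta_{bs+j}h_{s,c_s(N)}\,,\qquad|s|\le L\,.
\]
By Minkowski's inequality, \eqref{eq goal} follows once we show, for fixed $\tau$ and $w$, that
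\[
    F=\max_{N\in\cN}\max_{|\sigma|\le L}\Bigl|\sum_{s=\sigma}^L\Delta_{bs+j}h_{s,c_s(N)}\Bigr|
\]
satisfies $\|F\|_p\lesssim2^{-\varepsilon|j|}\|f\|_p$. Let
\[
    \Lambda_s=\{c_s(N):N\in\cN\}\,,\qquad H_s=\Bigl(\sum_{c\in\Lambda_s}|h_{s,c}|^q\Bigr)^{1/q}\,.
\]

Freeze the coordinates of $x$ orthogonal to $W$. Let $x_W$ range over one grid cube of side $2^J$, viewed as a probability space. We apply Lemma \ref{lem mart} with $n_0=2L+1$, the time $n$ corresponding to the scale $s=L+1-n$:
\begin{itemize}
    \item $\cF_n$ is generated by the grid cubes in $W$ of side $2^{bs+j}$. These cubes shrink as $n$ increases.
    \item $\cP_n$ is the partition of $\cN$ according to the value of $c_s(N)$. It is induced by the grid cubes in $V$ of side $2^{-as}$, which grow as $n$ increases.
    \item $g_{n,\omega}=\Delta_{bs+j}h_{s,c}$, where $c$ is the value of $c_s$ on $\omega$.
\end{itemize}
The function $g_{n,\omega}$ is bounded and $\cF_n$-measurable. Its conditional expectation on $\cF_{n-1}$ is $E_{b(s+1)+j}\Delta_{bs+j}h_{s,c}$, which vanishes since $b\ge1$. By Minkowski's inequality, and because $b\dim W\le d$,
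\[
    \Bigl(\sum_{\omega\in\cP_n}|g_{n,\omega}|^q\Bigr)^{1/q}\le E_{bs+j}H_s+E_{bs+j+1}H_s\le2^{d+1}E_{b(s+1)+j}H_s=:D_n\,.
\]
The function $D_n$ is $\cF_{n-1}$-measurable. It is at most $2^{d+1}M_WH_s$, where $M_W$ is the Hardy--Littlewood maximal operator over cubes in the variable $x_W$.

We raise the conclusion of Lemma \ref{lem mart} to the power $p$, sum over the cubes of side $2^J$ and integrate in the frozen coordinates. Together with the Fefferman--Stein vector valued maximal inequality \cite[Chapter II]{Ste93} and Lemma \ref{lem square} for $\tilde\nu$, this yields
\[
    \|F\|_p\lesssim\Bigl\|\Bigl(\sum_{|s|\le L}(M_WH_s)^2\Bigr)^{1/2}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_{|s|\le L}H_s^2\Bigr)^{1/2}\Bigr\|_p\lesssim2^{-\varepsilon|j|}\|f\|_p\,.
\]
The constants do not depend on $j$, $\tau$, $w$, $L$ or $\cN$. This proves \eqref{eq goal}, and with it Proposition \ref{prop mart} and Theorem \ref{thm main}. \qed

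\end{document}
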